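\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\makeatletter
\def\@begintheorem#1#2{\it \trivlist
\item[\hskip \labelsep{\sc #1\ #2.}]}
\makeatother

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\qed}{\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}
\newcommand{\proof}{\par\medbreak\noindent{\it Proof.} }

\newtheorem{lem}{\sc Lemma}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\newtheorem{thm}[lem]{\sc Theorem}

\title{The Bring--Jerrard normal form in division algebras of degree seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction.}

Whether every division algebra of prime degree is cyclic is one of the
oldest open questions about central simple algebras. See Auel, et al
\cite[Problem 1.1]{ABGV} for a survey. Let $D$ be a central division
algebra of degree $n$ over a field $F$ and write the reduced
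characteristic polynomial of $x\in D$ as
$$X^n-s_1(x)X^{n-1}+s_2(x)X^{n-2}-\cdots+(-1)^ns_n(x).$$
Albert \cite[Chapter XI, \S4]{A} proved that if $n$ is prime then $D$ is
cyclic if and only if some $x\in D\setminus F$ satisfies
$s_1(x)=\cdots=s_{n-1}(x)=0$. One is therefore led to ask which of the
coefficients can be made to vanish simultaneously. This paper deals with
the first three.

For polynomial equations the question is classical. The Bring--Jerrard
transformation removes the three terms that follow the leading one, but
only after square and cube roots have been adjoined to the coefficient
field. Without such an extension even two terms cannot always be
removed, as any totally real field shows. In a division algebra we are
free to change the maximal subfield, and we may hope to succeed over $F$
itself.

Wedderburn \cite{W} settled the case $n=3$. Haile \cite{H} showed that
one can arrange $s_1=s_{n-1}=0$, and Rowen \cite{R} used normalized
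Brauer factor sets to obtain $s_1=s_2=0$ in every odd degree. Further
results of this kind are in Rowen and Saltman \cite{RS}, while Reichstein
and Youssin \cite{RY} showed that such conditions cannot always be met in
certain prime power degrees. Very recently Belmans and Van den Bergh
\cite{BV} proved that all division algebras of degree five are cyclic,
and obtained $s_1=s_2=s_{n-1}=0$ in every odd degree. Their main step is
the vanishing of $s_3$. They attach to $D$ an alternating trilinear form
on a maximal subfield and look for a singular plane of this form
consisting of elements of trace zero. In degree five such a plane always
exists. In degree seven it exists only if a certain quadric has an
$F$--rational point, and they leave this as an additional condition.

Our main result is that in degree seven the first three coefficients can
always be removed. That is, every central division algebra of degree
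seven, over an arbitrary field $F$, has a maximal subfield generated by a
root of a polynomial
$$X^7+aX^3+bX^2+cX+d,\qquad a,b,c,d\in F.$$
The precise statement is Theorem~\ref{main.thm}. To our knowledge the
vanishing of $s_1$, $s_2$ and $s_3$ was not previously known in any prime
degree greater than five.

In section two we recall the constructions we need from \cite{R} and
\cite{BV}, and we use them to produce large linear subspaces of $D$ on
which $s_1$ and $s_2$ vanish identically. In section three we show that
for every prime degree $p\geq 5$ one of these subspaces, defined over $F$,
contains a zero of the cubic form $s_3$ over an extension of degree at most
$(p-3)/2$. For $p=7$ the extension is at most quadratic, and a cubic form
with a zero over a quadratic extension has a rational zero. In the last
section we give an explicit example, over $\mathbb{Q}$, in which the
additional condition of \cite{BV} fails.

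We do not prove that division algebras of degree seven are cyclic. The
descent in section three gives no control of $s_4$, $s_5$ and $s_6$. For
primes $p\geq 11$ we obtain the vanishing of $s_1$, $s_2$ and $s_3$ only
under a hypothesis on cubic forms over $F$
(Corollary~\ref{conditional.cor}).

\bigskip

\section{Normalized Elements.}

Throughout, $D$ is a central division algebra of prime degree $p\geq 5$
over a field $F$ of arbitrary characteristic. By Wedderburn's theorem on
finite division rings $F$ is infinite. We fix a separable maximal
subfield $K$ of $D$, an algebraic closure $\overline{F}$ of $F$, and the
separable closure $F_s\subseteq \overline{F}$. We also fix an isomorphism
$D\otimes_F F_s\cong M_p(F_s)$ that carries $K\otimes_F F_s$ onto the
diagonal matrices. If $V$ is an $F$--vector space and $E$ is a field
between $F$ and $\overline{F}$ we write $V_E$ for $V\otimes_F E$.

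An element $y$ of $D_{\overline{F}}$ is then a matrix $(y_{ij})$, and an
element $a$ of $K_{\overline{F}}$ is a diagonal matrix with entries
$a_1,\dots,a_p$. The matrix trace $\tr$ restricts to the reduced trace on
$D$ and to the field trace on $K$. The coefficient $s_j(y)$ is the sum of
the principal $j\times j$ minors of $y$. It is a form of degree $j$ on
$D$, defined over $F$. We let
$$H=\{a\in K : \tr(a)=0\},$$
a subspace of dimension $p-1$. For a subspace $A$ of $K$ we denote by
$A^\perp$ its orthogonal complement with respect to the nondegenerate
form $\tr(ab)$.

We call a matrix $v$ {\it normalized} if $v_{ii}=1$ and $v_{ij}v_{ji}=1$
for all $i,j$. The following lemma is a consequence of Rowen's
normalization of Brauer factor sets \cite{R}. We include the direct
argument of \cite[Lemma 2]{BV}.

\begin{lem}
\label{normalized.lem}
The algebra $D$ contains a normalized element.
\end{lem}

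\proof For each $i,j$ the condition $y_{ij}=0$ defines a proper
$F$--subspace of $D$. Because $F$ is infinite there is an element $w\in D$
with no zero entry. Put
$$v_{ij}=\left({w_{ij}\over w_{ji}}\right)^{(p+1)/2}\
\prod_{k=1}^p {w_{jk}\over w_{ik}}.$$
Then $v$ is normalized. If $w$ is conjugated by a diagonal matrix with
entries $\delta_i$, then $v_{ij}$ is multiplied by
$(\delta_i/\delta_j)^{(p+1)-p}=\delta_i/\delta_j$. Hence the map
$w\mapsto v$ commutes with conjugation by diagonal matrices. It also
commutes with conjugation by permutation matrices and with the entrywise
action of ${\rm Gal}(F_s/F)$. Now $D$ is the set of matrices in
$M_p(F_s)$ fixed by maps $y\mapsto g_\sigma\sigma(y)g_\sigma^{-1}$, one
for each $\sigma\in{\rm Gal}(F_s/F)$. These maps preserve the diagonal
subalgebra, so each $g_\sigma$ is a monomial matrix. They therefore fix
$v$, and $v\in D$.\qed

We fix a normalized element $v\in D$. Following \cite{BV} we define an
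$F$--valued trilinear form on $K$ by
$$T(a,b,c)=\tr(avbvcv)-\tr(bvavcv).$$
We use the same letter for its extension to $K_{\overline{F}}$. In
coordinates
\begin{equation}
\label{T.eq}
T(a,b,c)=\sum_{i,j,k}\tau_{ijk}\,a_ib_jc_k,\qquad
\tau_{ijk}=v_{ij}v_{jk}v_{ki}-v_{ji}v_{ik}v_{kj}.
\end{equation}
The coefficient $\tau_{ijk}$ changes sign when two indices are
interchanged and is zero when two indices coincide. Thus $T$ is
alternating. The next lemma is \cite[Lemma 4]{BV}.

\begin{lem}
\label{cubic.lem}
Let $a,t\in K_{\overline{F}}$ and let $z=avt-atv$. Then $z$ has zero
diagonal and $s_3(z)=-T(a,at,at^2)$.
\end{lem}

\proof We have $z_{ij}=a_i(t_j-t_i)v_{ij}$, so the diagonal is zero. For
$i<j<k$ let $\delta_{ijk}=(t_j-t_i)(t_k-t_i)(t_k-t_j)$. The principal
minor of $z$ on the indices $i,j,k$ is
$$z_{ij}z_{jk}z_{ki}+z_{ik}z_{kj}z_{ji}
=-a_ia_ja_k\,\delta_{ijk}\,\tau_{ijk}.$$
By Vandermonde's formula $a_ia_ja_k\delta_{ijk}$ is the determinant formed
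from the entries of $a$, $at$ and $at^2$ in positions $i,j,k$. Summing
over $i<j<k$ and comparing with (\ref{T.eq}) gives the result.\qed

It is shown in \cite{BV} that $s_2(z)=0$ when $a$ and $at$ have trace
zero. For our descent argument we need such a statement for all the
elements of a linear space. If $A$ is a subspace of $H$, let $\Lambda(A)$
be the $F$--span of the elements
$$\alpha v\beta\quad(\alpha\in A,\ \beta\in A^\perp)
\qquad\hbox{and}\qquad hv\quad (h\in H).$$

\begin{prop}
\label{linear.prop}
For every subspace $A$ of $H$ the forms $s_1$ and $s_2$ vanish
identically on $\Lambda(A)$.
\end{prop}

\proof An element of $\Lambda(A)$ can be written
$y=\sum_{\mu=1}^{r}\alpha^{(\mu)}v\beta^{(\mu)}$, where
$\alpha^{(\mu)}\in A$ and $\beta^{(\mu)}\in A^\perp$ for $\mu<r$, while
$\alpha^{(r)}\in H$ and $\beta^{(r)}=1$. Let $P$ be the $p\times r$ matrix
with entries $P_{i\mu}=\alpha^{(\mu)}_i$ and let $Q$ be the $r\times p$
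matrix with entries $Q_{\mu j}=\beta^{(\mu)}_j$. Then
$y_{ij}=(PQ)_{ij}v_{ij}$. Because $v$ is normalized, $y$ and $PQ$ have the
same principal minors of sizes one and two.

It therefore suffices to show that $PQ$ is nilpotent. The $(\mu,\nu)$
entry of $QP$ is $\tr(\beta^{(\mu)}\alpha^{(\nu)})$. Since $A\subseteq H$
we have $1\in A^\perp$, so every $\beta^{(\mu)}$ lies in $A^\perp$. Hence
the entry is zero whenever $\nu<r$. The $(r,r)$ entry is
$\tr(\alpha^{(r)})=0$. Thus $QP$ is strictly upper triangular, and $PQ$ is
nilpotent.\qed

We let $\Lambda_0(A)$ be the subspace of $\Lambda(A)$ consisting of those
$y$ for which $\tr(yc)=0$ for all $c\in K$. It is defined by linear
equations over $F$, and for every $E$ the space $\Lambda_0(A)_E$ consists
of the elements of $\Lambda(A)_E$ with zero diagonal. In particular
$\Lambda_0(A)\cap K=0$.

\bigskip

\section{The Normal Form.}

We now look for zeros of $s_3$ in the spaces $\Lambda_0(A)$. By
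Lemma~\ref{cubic.lem} it is useful to find an element $a$ for which the
alternating bilinear form $T(a,\cdot,\cdot)$ has a large radical. Draisma
and Shaw \cite{DS} showed that for a general alternating trilinear form in
odd dimension $p$ these elements form a hypersurface of degree $(p-3)/2$.
We will meet the same degree, but we must choose $a$ with some care. The
conjugates of $a$ over $F$ will span only a plane $A$, and the radical
will be just large enough to let us take $t$ orthogonal to all of $A$.

\begin{prop}
\label{zero.prop}
There are a two-dimensional subspace $A$ of $H$, a field extension $E/F$
and a nonzero element $z\in\Lambda_0(A)_E$ such that

(a) $[E:F]\leq (p-3)/2$ and $[E:F]$ is prime to $3$,

(b) $s_3(z)=0$.
\end{prop}

\proof Choose a nonzero element $u\in H$. The form $T(u,\cdot,\cdot)$
induces an alternating form on $H/Fu$. This space has odd dimension $p-2$,
so the form is degenerate. Hence there is an element $u'\in H$, not in
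$Fu$, with $T(u,u',H)=0$. Let $A=Fu+Fu'$. Because $T$ is alternating we
have $T(A,A,H)=0$.

It follows that for each $a\in A_{\overline{F}}$ the form
$T(a,\cdot,\cdot)$ induces an alternating form on $(H/A)_{\overline{F}}$,
a space of even dimension $p-3$. Its Pfaffian, computed in a fixed
$F$--basis of $H/A$, is a binary form in $a$ of degree $(p-3)/2$ with
coefficients in $F$. If this binary form is zero let $E=F$ and $a=u$.
Otherwise, since $(p-3)/2$ is prime to $3$, it has an irreducible factor
of degree prime to $3$. In that case let $E$ be the field generated by a
root of this factor and let $a$ be a nonzero element of $A_E$ at which the
factor vanishes. In both cases (a) holds and $T(a,\cdot,\cdot)$ is
degenerate on $(H/A)_E$.

The radical of a degenerate alternating form on a space of even dimension
has dimension at least two. Therefore
$$R=\{b\in H_E : T(a,b,H_E)=0\}$$
has dimension at least four over $E$. Since $H$ is a hyperplane in $K$,
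the subspace
$$B=\{b\in H_E : T(a,b,K_E)=0\}$$
is cut out of $R$ by one linear equation. So $\dim_E B\geq 3$. Note that
$a\in B$.

Because $p$ is prime and $[E:F]<p$, the algebra $K_E$ is a field. In
particular $a$ is invertible. The space $a^{-1}B$ has dimension at least
three and is orthogonal to $a$, since $B\subseteq H_E$. Now $A_E$ is
spanned by $a$ and one other vector, and so
$$\dim_E\,(a^{-1}B\cap (A^\perp)_E)\geq 2.$$
We may therefore choose an element $t$ of this intersection that is not a
scalar. Let
$$z=avt-(at)v.$$
We have $a\in A_E$, $t\in (A^\perp)_E$ and $at\in B\subseteq H_E$, so
$z\in\Lambda(A)_E$. The diagonal of $z$ is zero and hence
$z\in\Lambda_0(A)_E$. The entries $a_i$ and $v_{ij}$ are all nonzero and
the $t_i$ are not all equal, so $z\neq 0$. Finally $at\in B$ gives
$T(a,at,at^2)=0$, and (b) follows from Lemma~\ref{cubic.lem}.\qed

The point of the proposition is that the space $\Lambda_0(A)$ is defined
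over $F$ even when $z$ is not. We can now prove the main result. The last
step is the classical third point argument for cubic forms (see for
example Coray \cite{C}).

\begin{thm}
\label{main.thm}
Let $D$ be a central division algebra of degree seven over an arbitrary
field $F$. Then there is an element $x\in D\setminus F$ such that
$$s_1(x)=s_2(x)=s_3(x)=0.$$
The field $F(x)$ is a maximal subfield of $D$ and the minimal polynomial
of $x$ has the form $X^7+aX^3+bX^2+cX+d$.
\end{thm}

\proof Let $A$, $E$ and $z$ be as in Proposition~\ref{zero.prop}, so that
$[E:F]\leq 2$. We claim that $s_3$ has a nonzero zero $x$ in
$\Lambda_0(A)$.

If $E=F$ take $x=z$. Otherwise let $E=F(\epsilon)$ and write
$z=z_0+\epsilon z_1$ with $z_0,z_1\in\Lambda_0(A)$. If $z_0$ and $z_1$ are
linearly dependent over $F$, then $z$ is a scalar multiple of a nonzero
element $x$ of $\Lambda_0(A)$, and $s_3(x)=0$. Suppose they are
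independent and consider
$$g(X)=s_3(z_0+Xz_1)\in F[X].$$
The coefficient of $X^3$ is $s_3(z_1)$. If it is zero take $x=z_1$. If not,
$g$ has degree three and is divisible by the minimal polynomial of
$\epsilon$, which has degree two. Hence $g$ has a root $\xi\in F$, and we
take $x=z_0+\xi z_1$. This proves the claim.

By Proposition~\ref{linear.prop} we also have $s_1(x)=s_2(x)=0$. Since
$\Lambda_0(A)\cap K=0$, the element $x$ is not in $F$. The degree of $D$
is prime, so $[F(x):F]=7$ and the minimal polynomial of $x$ is its reduced
characteristic polynomial.\qed

Applied to the universal division algebra, the theorem becomes a statement
about polynomials evaluated on matrices.

\begin{cor}
\label{polynomial.cor}
Let $k$ be an infinite field. There is a polynomial
$f\in k\langle X,Y\rangle$ that takes nonscalar values on $M_7(k)$ and
all of whose values on $M_7(k)$ satisfy $s_1=s_2=s_3=0$.
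\end{cor}

\proof Let $U$ be the $k$--algebra generated by two generic $7\times 7$
matrices. Its ring of central quotients is a division algebra of degree
seven. Let $x$ be an element of this algebra as in
Theorem~\ref{main.thm} and write $x=g^{-1}f$ with $f\in U$ and $g$ a
nonzero central element of $U$. Then $f$ is not central and
$s_j(f)=g^js_j(x)=0$ for $j=1,2,3$. Now specialize the generic
matrices.\qed

\begin{cor}
\label{composite.cor}
Let $\Delta$ be a central division algebra over $F$ whose degree is
divisible by $7$ but not by $49$. Then some $x\in\Delta\setminus F$
satisfies $s_1(x)=s_2(x)=s_3(x)=0$.
\end{cor}

\proof By primary decomposition $\Delta\cong D\otimes_F D'$ with $D$ of
degree seven. Take $x\in D$ as in Theorem~\ref{main.thm}. Its reduced
characteristic polynomial in $\Delta$ is a power of
$X^7+aX^3+bX^2+cX+d$, and so the three coefficients after the leading one
are zero.\qed

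Cassels and Swinnerton-Dyer conjectured that a cubic form with a
nontrivial zero over an extension of degree prime to three has a
nontrivial zero over the base field (see \cite{C}). For larger primes
Proposition~\ref{zero.prop} reduces our problem to this conjecture.

\begin{cor}
\label{conditional.cor}
Let $p\geq 5$ be prime. Suppose that every cubic form over $F$ in at most
$(p-3)/2$ variables that has a nontrivial zero over an extension of degree
prime to three and at most $(p-3)/2$ has a nontrivial zero over $F$. Then
every central division algebra of degree $p$ over $F$ contains a
noncentral element $x$ with $s_1(x)=s_2(x)=s_3(x)=0$.
\end{cor}

\proof Let $A$, $E$ and $z$ be as in Proposition~\ref{zero.prop}. The
components of $z$ with respect to an $F$--basis of $E$ span a subspace $V$
of $\Lambda_0(A)$ of dimension at most $(p-3)/2$, and $z\in V_E$. By
hypothesis $s_3$ has a nontrivial zero in $V$. Now argue as at the end of
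the proof of Theorem~\ref{main.thm}.\qed

For $p=11$ the hypothesis concerns only cubic surfaces (and cubics of
lower dimension) and points of degree at most four.

\bigskip

\section{Singular Planes in Degree Seven.}

Let $p=7$. We call a two-dimensional subspace $W$ of $H$ a {\it singular
plane} if $T(W,W,K)=0$. The method of \cite{BV} produces an element with
$s_1=s_2=s_3=0$ from a singular plane defined over $F$. In this section we
show that for a given normalized element there need not be such a plane.

\begin{prop}
\label{example.prop}
Let $D$ be a central division algebra of degree seven over $\mathbb{Q}$
with a totally real maximal subfield $K$, for example a cyclic one. Then
there is a normalized element $v\in D$ for which $H_{\mathbb{R}}$ contains
no singular plane.
\end{prop}

\proof We identify $D_{\mathbb{R}}$ with $M_7(\mathbb{R})$ so that
$K_{\mathbb{R}}$ is the diagonal, and we index rows and columns by
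$\mathbb{Z}/7\mathbb{Z}$. Whether a matrix is normalized does not depend
on the choice of this identification.

We first show that the normalized elements of $D$ are dense in the set of
real normalized matrices. The algebra $K\otimes_{\mathbb{Q}}K$ acts on $D$
by $(\alpha\otimes\beta)y=\alpha y\beta$. It is a dense subring of
$M_7(\mathbb{R})$ with the entrywise product, and its action on $D$ is by
entrywise multiplication. Let $v^0\in D$ be normalized. If
$h\in K\otimes K$ has no zero entry then the matrix with entries
$(h_{ij}/h_{ji})v^0_{ij}$ is a normalized element of $D$. Every real
normalized matrix has this form for some real $h$ with no zero entry, and
density follows. Because the real Grassmannian is compact, the absence of
real singular planes is an open condition on $v$. It therefore suffices to
find one real normalized matrix with this property.

Let $\chi$ be the Legendre symbol modulo $7$, let $\rho>1$ be real and put
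$$v_{ij}=\rho^{\chi(j-i)}.$$
Then $\tau_{ijk}=\rho^e-\rho^{-e}$, where
$e=\chi(j-i)+\chi(k-j)+\chi(i-k)$ lies in $\{0,\pm1,\pm3\}$. If
$\eta=\rho-\rho^{-1}$ then $\rho^3-\rho^{-3}=3\eta+\eta^3$. Moreover $e=3$
exactly when $(i,j,k)$ is a cyclic permutation of $(l,l+1,l+3)$ or of
$(l,l+2,l+3)$ for some $l$. It follows that $T=\eta T_1+\eta^3T_2$, where
$$T_1(a,b,c)=\omega(a,b)\tr(c)+\omega(b,c)\tr(a)+\omega(c,a)\tr(b),$$
$$\omega(a,b)=\sum_{i,j}\chi(j-i)a_ib_j,$$
and $T_2(a,b,c)$ is the sum over $l$ of the two determinants formed from
the entries of $a,b,c$ in positions $(l,l+1,l+3)$ and $(l,l+2,l+3)$.

Let $\zeta$ be a primitive seventh root of unity and let
$f_k\in K_{\mathbb{C}}$ have entries $\zeta^{ki}$. The elements $f_k$ with
$k\neq 0$ form a basis of $H_{\mathbb{C}}$. The form $T$ is invariant under
the permutation $i\mapsto i+1$ of the indices, so $T(f_k,f_l,f_m)=0$ unless
$k+l+m=0$. The only triples of distinct indices with sum zero are
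$\{0,k,-k\}$, $\{1,2,4\}$ and $\{3,5,6\}$. The form is also invariant under
$i\mapsto 2i$, and so the number
$$\lambda=T(f_k,f_{-k},f_0)$$
is the same for $k=1,2,4$. We have
$T_1(f_1,f_{-1},f_0)=49\sum_d\chi(d)\zeta^{-d}\neq 0$. Hence
$\lambda\neq0$ if $\rho$ is close enough to $1$, which we now assume.

Next let $\kappa=T(f_1,f_2,f_4)$. Since $T_1$ vanishes on $H_{\mathbb{C}}$
we have $\kappa=\eta^3T_2(f_1,f_2,f_4)$. Let $\delta$ be the Vandermonde
determinant of $\zeta,\zeta^2,\zeta^4$. For each $l$ the two determinants
in $T_2(f_1,f_2,f_4)$ equal $\delta(\zeta+\zeta^2+\zeta^4)$ and
$\delta(\zeta^3+\zeta^5+\zeta^6)$. Thus $\kappa=-7\eta^3\delta\neq 0$.

Now suppose that $a,b\in H_{\mathbb{R}}$ span a singular plane and write
$$a=\sum_{k=1,2,4}(\alpha_kf_k+\overline{\alpha}_kf_{-k}),\qquad
b=\sum_{k=1,2,4}(\beta_kf_k+\overline{\beta}_kf_{-k}).$$
Up to sign, the values $T(a,b,f_m)$ for $m=1,2,4$ are $\kappa$ times the
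$2\times 2$ minors formed from $(\alpha_k)$ and $(\beta_k)$. These all
vanish, so $\beta_k=\gamma\alpha_k$ for some $\gamma\in\mathbb{C}$
independent of $k$. Since $a$ and $b$ are independent over $\mathbb{R}$,
the number $\gamma$ is not real. But then
$$T(a,b,f_0)=\lambda\sum_{k=1,2,4}
(\alpha_k\overline{\beta}_k-\overline{\alpha}_k\beta_k)
=\lambda(\overline{\gamma}-\gamma)\sum_{k=1,2,4}|\alpha_k|^2\neq 0,$$
a contradiction.\qed

For such a $v$ the field $E$ of Proposition~\ref{zero.prop} is necessarily
imaginary quadratic, because $a$ and $at$ span a singular plane over $E$.
The proof of Theorem~\ref{main.thm} applies to this $v$ without change.

\end{document}
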